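\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\CP}{\mathbf{C}P^2}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title[Pseudofree periodic maps of odd order]{Pseudofree periodic maps of odd order\\ on positive definite 4--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Necessary and sufficient conditions are given for a permutation representation of a cyclic group of any odd order $m$, with prescribed fixed point data, to come from a locally linear pseudofree action on a closed, simply connected $4$--manifold. It follows that $C_m$ acts pseudofreely, but not semifreely, on a connected sum of complex projective planes exactly when $m$ is neither a prime nor a power of $3$. The representations that occur on these connected sums are determined completely for $C_{25}$ and $C_{3^k}$, up to finitely many cases (ignoring free orbits) for every $C_{p^2}$, and up to trivial summands for every $C_{p^k}$.
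\end{abstract}
\maketitle

\section{Introduction}

Our aim is to decide which permutation representations on the homology of $\#_n\CP$ are induced by locally linear periodic maps of odd order with a finite singular set.

For groups of prime order, Edmonds and Ewing \cite{EE} reduced this question to the $G$--Signature Formula and a condition on Reidemeister torsion. Edmonds \cite{E05} took up composite orders, where several isotropy groups can occur. He excluded some representations, and he constructed a pseudofree action of $C_{25}$ on $\#_{10}\CP$ that is not semifree. His construction rests on a linking matrix found by computer. He asked whether such actions of $C_{p^2}$ exist for $p>5$, and named the linking matrix and the torsion as the two obstacles \cite[Remark 9.5]{E05}.

In the smooth category, Hambleton and Tanase \cite{HT}, building on Hambleton and Lee \cite{HL}, proved that pseudofree actions of odd order cyclic groups on $\#_n\CP$ are semifree. The recent papers of Pesikoff \cite{Pes} and Baraglia \cite{Bar} also concern smooth actions. We know of no progress on the locally linear question since \cite{E05}.

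We will extend the Edmonds--Ewing criterion to permutation representations of all odd orders, with arbitrary isotropy groups. The main point is that the signature and torsion conditions already force the existence of the linking matrix: it can be constructed $p$--adically and then approximated over the integers. We then solve these conditions in a wide range of cases, and in particular answer Edmonds's question for every $p$. The precise statements are in Section \ref{sec:results}.

\section{Notation and terminology}

Throughout, $m>1$ is odd, $C_d$ is the group of complex $d$th roots of unity, $G=C_m$ and $\zeta=\exp(2\pi i/m)$. Manifolds are oriented. Actions are effective, and locally linear unless we say otherwise. An action is \emph{pseudofree} if it has finitely many singular points, and \emph{semifree} if every singular point is fixed by $G$. A point with isotropy group $C_d$ has \emph{weights} $(a,b)$ if $z\in C_d$ acts by $(u,v)\mapsto(z^au,z^bv)$ in oriented local coordinates. We write $D^4(a,b)$ and $S^3(a,b)$ for the corresponding disk and sphere.

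Let $S$ be a finite $G$--set. As in \cite{E05}, we write it as a sum of symbols $(l)$, one for each orbit of length $l$. We call $S$ \emph{realizable} if $\Z[S]$ is the homology representation of a pseudofree action on $\#_n\CP$, $n=|S|$. Every isometry of $n\langle+1\rangle$ of odd order permutes an orthonormal basis, so no other representations can occur there.

Let $\widehat S=S\sqcup\{0,\infty\}$, with the two new points fixed, and let $d_x$ be the order of the isotropy group of $x\in\widehat S$. For a pseudofree action on a closed, simply connected $X$ with $H_2(X)=\Z[S]$, the Lefschetz formula identifies the singular set with $\{x\in\widehat S:d_x>1\}$ as a $G$--set. Accordingly, \emph{fixed point data} consist of a pair $(a_x,b_x)$ of units mod $d_x$ for each $x\in\widehat S$, constant on orbits. We represent them by integers prime to $m$.

A \emph{family} is a tuple $w=(w_j)_{j\in\Z/m}$ in $\Z[\zeta]$ such that each Galois automorphism $\zeta\mapsto\zeta^c$ takes $w_j$ to $w_{cj}$. The characters $\chi_j(z)=z^j$ identify the ring of families with the maximal order of $\Q[G]$.

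Let $E$ be the ring of $G$--invariant integer matrices indexed by $S$. For $A\in E$ let $\det_jA$ be the determinant of $A$ on the $\chi_j$--eigenspace of $\C[S]$, and let $n_j$ be the dimension of that eigenspace. Then $\det A=(\det_jA)$ is a family, and $\det A^t=\overline{\det A}$.

A family $w$ of units is \emph{compatible} if, for every prime $p\mid m$, we have $w_j\equiv w_{j'}$ modulo all primes above $p$ whenever $n_j=n_{j'}$ and $j-j'$ has $p$--power order in $\Z/m$. Adding free orbits to $S$ does not change this notion.

For $d\mid m$ and a unit $a$ mod $d$, define $a^*$ by $2aa^*\equiv1$ mod $d$. We will use the families of real cyclotomic units
$$
\eta^d(a,b)_j=\frac{\sin(2\pi ja^*/d)}{\sin(2\pi jb^*/d)}\quad\text{if }d\nmid j,
\qquad \eta^d(a,b)_j=1\quad\text{if }d\mid j .
$$
To fixed point data we attach the families
\begin{equation}\label{theta}
\kappa=\eta^m(a_\infty,a_0)\,\eta^m(-b_\infty,b_0),\qquad
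\theta=\kappa\prod_{x\in S/G}\eta^{d_x}(a_x,b_x).
\end{equation}
If $h=\exp(2\pi ib^*/d)\in C_d$ and $c\equiv b/a$ mod $d$ is a positive integer, then $\gamma=h^{c-1}+h^{c-3}+\dots+h^{1-c}\in\Z[C_d]$ satisfies
\begin{equation}\label{gamma}
\chi_j(\gamma)=\eta^d(a,b)_j\quad\text{if }d\nmid j,\qquad \chi_j(\gamma)=c\quad\text{if }d\mid j .
\end{equation}
Adding a multiple of $N_d=\sum_{g\in C_d}g$ changes only the value $c$, by an arbitrary multiple of $d$.

\section{Basic examples}

Consider the rational functions of $z$
$$
u_a=\frac{z^a+1}{z^a-1},\qquad
\phi(a,b)=u_au_b-1=\frac{2(z^a+z^b)}{(z^a-1)(z^b-1)} .
$$
Wherever the terms are defined, direct calculation gives
\begin{equation}\label{ids}
\begin{gathered}
\phi(a,b)+\phi(a,-b)=-2,\qquad \phi(a,b)=\phi(a,a+b)+\phi(a+b,b),\\
\phi(a,b)=u_{b-a}(u_a-u_b).
\end{gathered}
\end{equation}

Let $d>1$ be a power of an odd prime $p$. A \emph{list} mod $d$ is a finite sequence of pairs of units mod $d$. Its \emph{sum} is the function $\sum\phi(a,b)$ on $C_d-\{1\}$. It has \emph{sign} $\epsilon=\pm1$ if $\prod\eta^d(a,b)_j=\epsilon w_j^2$ for all $j$ with $d\nmid j$, where $w$ is a product of families $\eta^d$. A \emph{system of excess} $c\in\Z$ is a list with sum $2c$ and sign $(-1)^c$. Excess adds when systems are joined. A \emph{null system} is one of excess $0$.

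The list $(1,1),(1,-1)$, which comes from a linear action on $S^4$, is a system of excess $-1$.

Call $(a,b)$ \emph{live} if $p\nmid a+b$, and \emph{dead} otherwise. \emph{Blowing up} a live pair replaces it by its \emph{children} $(a,a+b)$ and $(a+b,b)$, as in an equivariant connected sum with $\CP$. This preserves the sum and the product $\prod\eta^d(a,b)$. If $p\ge5$, then $p$ cannot divide both $2a+b$ and $a+2b$. So some child is live, and the process can be continued indefinitely.

Edmonds's example uses the null system $(1,4),(2,3)$ mod $5$. Modulo $7$, successive blow-ups lead from $(1,2)$ through $(1,3),(1,4),(1,5)$ to $(6,5)=(-1,-2)$. The four children left behind,
\begin{equation}\label{seven}
(3,2),\ (4,3),\ (5,4),\ (1,6),
\end{equation}
therefore form a null system.

Finally, let $e>1$ divide $d$. For a function $F$ on $C_e-\{1\}$, let $\Ind_e^dF$ be $(d/e)F$ on $C_e-\{1\}$ and $0$ on $C_d-C_e$. For a unit $c$, let $R_c(e,d)$ be the list of pairs $(c+ie,-c-(i+1)e)$ mod $d$, $0\le i<d/e$. Its product of $\eta$'s telescopes, so its sign is $-1$. When $z^e\ne1$, the sum of the $\phi(c+ie,c+(i+1)e)$ telescopes to $0$ by \eqref{ids}. Hence
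\begin{equation}\label{ring}
R_c(e,d)\ \text{ has sum }\ -2d/e-\Ind_e^d\phi(c,c).
\end{equation}

\section{Statements of results}\label{sec:results}

The main theorem does not require definiteness. We write $\sigma(z,X)$ for the $G$--signature of the given action on the intersection form.

\begin{thm}\label{main}
Let $X$ be a closed, simply connected topological $4$--manifold. Let $G=C_m$, $m$ odd, act on $H_2(X)$ by isometries that permute a basis $S$, and let $J$ be the intersection matrix in this basis. Fix data $(a_x,b_x)$, $x\in\widehat S$. There is a locally linear pseudofree action on $X$ with this representation and these data if and only if the following two conditions hold.
\begin{itemize}
\item[(G)] For every $z\in G-\{1\}$, $\ \sigma(z,X)=\sum_{x\in\widehat S,\ zx=x}u_{a_x}u_{b_x}$.
\item[(T)] $\theta\det J=\epsilon\,w\bar w$ for a compatible family $w$ and a sign $\epsilon$ independent of $j$.
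\end{itemize}
\end{thm}

In particular, whether $S$ is realizable does not depend on its number of free orbits. For prime powers, condition (T) separates according to isotropy groups.

\begin{cor}\label{pp}
Let $m=p^k$ and $X=\#_n\CP$, with $S$ an orthonormal basis. Fixed point data are realized if and only if {\rm(G)} holds and, for each divisor $d>1$ of $m$, the number
$$
\Theta_d=\epsilon_d\prod_{x\in\widehat S/G,\ d_x=d}\ \frac{\sin(2\pi a_x^*/d)}{\sin(2\pi b_x^*/d)}
$$
is a square in $\Q(\cos(2\pi/d))$. Here $\epsilon_m=-1$, and $\epsilon_d=1$ for $d<m$.
\end{cor}

\begin{thm}\label{orders}
Let $m>1$ be odd. The group $C_m$ has a locally linear action on some $\#_n\CP$ that is pseudofree but not semifree if and only if $m$ is neither a prime nor a power of $3$.
\end{thm}

For example, $C_{15}$ acts in this way on $\#_6\CP$ with representation $2(3)$, and $C_{49}$ on $\#_{28}\CP$ with representation $4(7)$. By \cite{HT}, none of these actions is smoothable.

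\begin{thm}\label{reps}
For each odd prime power $m=p^k$ there is a constant $N$ such that the following hold for $S=s_0(1)+s_1(p)+\dots+s_k(p^k)$.
\begin{enumerate}
\item If $p=3$, then $S$ is realizable if and only if $s_0\le1$ and $s_1=\dots=s_{k-1}=0$.
\item If $p=5$ and $S$ is realizable, then $s_1,\dots,s_{k-1}$ are even. The converse holds if $k\le2$ or $s_0\ge N$.
\item If $p\ge7$, then $S$ is realizable whenever its first nonzero multiplicity is at least $N$. It is also realizable whenever each $s_i$ with $0<i<k$ is either $0$ or at least $9\log_2(p^{k-i})$.
\end{enumerate}
\end{thm}

\begin{cor}\label{square}
Let $m=p^2$ and $S=r(p^2)+s(p)+t(1)$. For $p=5$, $S$ is realizable if and only if $s$ is even. For $p\ge7$, it is realizable for all $r$ and all but finitely many $(s,t)$. Moreover, for $p\ge 7$ there is an integer $\lambda_p$ such that, when $t=0$ and $s\ge1$, $S$ is realizable if and only if $s\ge\lambda_p$. It satisfies
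$$
(1-o(1))\frac{\log p}{\log\log p}\le\lambda_p\le9\log_2p .
$$
\end{cor}

The lower bound comes from a non-existence result that applies to all locally linear actions.

\begin{thm}\label{nonex}
Let $C_m$, $m=p^k$, act locally linearly on a closed, simply connected, positive definite $4$--manifold with representation $\Z[S]$. Suppose that the shortest orbits of $S$ are neither trivial nor free, that there are $s$ of them, and that $p>(2s+4)^{s+1}$. Then the action is not pseudofree. If there are also $s'\ge1$ orbits of the next shortest length, and these are not free, then $p\le(2s'+4)^{s'+1}$.
\end{thm}

Theorem \ref{reps}(1) contains \cite[Theorem 4.3]{E05}. For $p>36$, Theorem \ref{nonex} contains \cite[Theorems 4.1 and 4.2]{E05}, which are proved there for all odd $p$. The obstructions in Theorem \ref{nonex} disappear if local linearity may fail at one point.

\begin{thm}\label{wild}
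Let $m$ be odd, and suppose that $3\nmid m$ or $3\mid n$. Every permutation representation of $C_m$ of rank $n$ is induced by a pseudofree topological action on $\#_n\CP$ that is locally linear away from one fixed point. In particular, every permutation of order prime to $6$ is induced by a periodic homeomorphism of the same order.
\end{thm}

\begin{rmk}
We do not close the gap of a factor $\log\log p$ in Corollary \ref{square}. Nor do we obtain a realization criterion for even $m$, or for actions with singular surfaces.
\end{rmk}

\section{Tools}

\subsection{The Lefschetz and $G$--Signature Formulas}\label{formulas}
We use these as in \cite[Section 5]{E05}. Suppose that $G$ acts on a closed, simply connected $X$ with $H_2(X)=\Z[S]$, and let $z\ne1$. Then $\chi(X^z)=|\widehat S^z|$. If $m$ is a prime power, $X^z$ consists of points and $2$--spheres \cite[Proposition 2.4]{E89}.

The number $\sigma(z,X)$ is the sum of a term $u_au_b$ for each isolated fixed point with weights $(a,b)$, and a term $-(F\cdot F)\phi(c,c)$ for each fixed surface $F$ with normal weight $c$. If $X$ is positive definite, then $\sigma(z,X)=|S^z|$, and (G) becomes
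\begin{equation}\label{G}
\sum_{x\in\widehat S,\ zx=x}\phi(a_x,b_x)=-2\qquad(z\in G-\{1\}).
\end{equation}
We also use \cite[Theorem 6.5]{E05}: if $m$ is a prime power and $u_au_b+u_cu_d=0$ at $z=\zeta$, then the weights \emph{cancel}, that is, $\{c,d\}\equiv\pm\{-a,b\}$ mod $m$.

\subsection{Extensions over contractible manifolds}
Let $G$ act freely on a homology $3$--sphere $\Sigma$, with quotient $Q$. Its Atiyah--Singer invariant at $z\ne1$ is $\sigma(z,W)-\sum u_au_b$, where $W$ is a $G$--manifold bounded by $\Sigma$ on which $z$ has isolated fixed points, and the sum runs over these points. For $j\ne0$ let $\tau_j(Q)$ be the absolute value of the Reidemeister torsion at $\chi_j$. We use the convention in which
$$
\tau_j(S^3(a,b)/G)=|4\sin(2\pi ja^*/m)\sin(2\pi jb^*/m)|^{-1}.
$$

\begin{thm}\label{cap}
{\rm(a)} The action on $\Sigma$ extends to a topological action on a compact contractible $4$--manifold that is free away from one fixed point.

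{\rm(b)} Suppose that $Q$ and $L=S^3(a,b)/G$ have the same class in $H_3(G)$, the same Atiyah--Singer invariants and the same torsions $\tau_j$. Then the extension can be chosen locally linear, with weights $(a,b)$.
\end{thm}

For (a) see Freedman and Quinn \cite[Section 11.1]{FQ}; for prime order it goes back to Kwasik and Vogel \cite{KV}, Ruberman, and Edmonds \cite{E87}. Part (b) is due to Edmonds \cite{E87} and to Kwasik and Lawson \cite{KL}.

We recall the argument for this form of (b). The first hypothesis gives a degree one map $Q\to L$ over $BG$, which is a $\Z[G]$--homology equivalence. Its Whitehead torsion is a unit whose character values have modulus $1$, so it is trivial \cite{Mil}. The map is normally bordant to the identity, since $[L,G/TOP]=H^2(L;\Z/2)=0$. The surgery obstruction of the bordism in $L_4^s(\Z[G])$ is detected by its multisignature \cite[13A]{Wall}, which by the second hypothesis is a multiple of the regular representation. So it can be killed by connected sum with copies of $\pm E_8$. Surgery \cite[Chapter 11]{FQ} gives a $\Z[G]$--homology cobordism with fundamental group $G$, and one caps its universal cover with $D^4(a,b)$.

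\section{Number-theoretic issues}

The three parts of this section are independent. Only the last is needed for Theorem \ref{main}.

\subsection{Solutions of the signature equation}

\begin{lem}\label{mean}
Let $d>1$ be a power of $p\ge5$. At each $z\in C_d-\{1\}$, the mean of $\phi(a,b)$ over the dead pairs mod $d$ is $(p-5)/3$. In particular, each dead pair has mean $(p-5)/3$ over $z\in C_p-\{1\}$.
\end{lem}

\begin{proof}
If $a+b+c=0$, then $u_au_b+u_bu_c+u_cu_a=-1$. Since $(a,b)\mapsto(b,-a-b)$ permutes the live pairs, $u_au_b$ has mean $-1/3$ over them. Its mean over all pairs is $0$, and there are $p-2$ live pairs for each dead one. So its mean over the dead pairs is $(p-2)/3$. The last assertion is the case $d=p$.
\end{proof}

The device of blowing up until a cancelling pair appears is from \cite{EE}; see also \cite[Remark 8.4]{E05}. The next lemma makes it quantitative.

\begin{lem}\label{systems}
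Let $d>1$ be a power of $p\ge7$. There are null systems mod $d$ of every length at least $9\log_2d$. For each integer $c$ there are systems of excess $c$ of every sufficiently large length.
\end{lem}

\begin{proof}
If a live pair has a dead child, its other child is congruent mod $p$ to a multiple of $(1,2)$ or $(2,1)$. That child has two live children, as $p\nmid20$. So every live pair has at least two live grandchildren.

Put $l=\lceil2\log_2d\rceil$. There are at least $2^l\ge d^2$ lines of descent of length $2l$ from $(1,1)$, so two of them end at the same pair. Each of the two moves is injective. After deleting their common final moves, we have two lines of equal length that reach one pair $(a,b)$, the first from $(a,b-a)$ and the second from $(a-b,b)$.

Start with $(1,1),(1,-1)$. Perform all blow-ups of the first line, and all but the last of the second. The resulting system has excess $-1$ and contains $(b,b-a)$ and $(a-b,b)$. These two pairs form a system of excess $-1$. Removing them leaves a nonempty null system of length at most $4l-2\le9\log_2d$. By Lemma \ref{mean} it contains a live pair, so all greater lengths occur.

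Twelve copies of the list of all dead pairs form a system of positive excess. Join copies of it to at least one copy of $(1,1),(1,-1)$ to obtain excess $c$, and then blow up.
\end{proof}

For $p=5$ we need a substitute. The operator $\psi$ in the next proof is the one used in Coleman's theory of cyclotomic units \cite{Col}.

\begin{lem}\label{span}
Let $m=5^k$. Let $F$ be an integer polynomial with $F(z)=F(z^{-1})$ on $G-\{1\}$. On that set, $F$ is a $\Z_{(5)}$--linear combination of $1$ and the $\phi(a,b)$ with $a\equiv b\not\equiv0$ mod $5$.
\end{lem}

\begin{proof}
Let $R=\Z_{(5)}[z]/(1+z+\dots+z^{m-1})$ and $y=(z-1)/(z+1)$. Then $R/5R=\F_5[y]/(y^{m-1})$, and inversion of $z$ takes $y$ to $-y$. It suffices to show that $y^2$ and the $y^2\phi(a,b)$ span the invariant part of $R$. Let $\mathcal V$ be the closed span of $1$ and these $\phi(a,b)$ in $\F_5((y))$. By Nakayama's lemma, it is enough to prove that $\mathcal V=y^{-2}\F_5[[y^2]]$.

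Let $V$ be the closed span of the $u_a$ with $5\nmid a$, and $V_0$ that of the differences $u_a-u_b$ with $a\equiv b$ mod $5$. By \eqref{ids}, $u_c^5(u_a-u_{a+5c})=\phi(a,a+5c)$. Summing, and using the $5$--adic density of $a+5c\Z$ in $a+5\Z$, we get
\begin{equation}\label{VV}
v^5v'\in\mathcal V\qquad(v\in V,\ v'\in V_0).
\end{equation}

Define $\psi(\sum_{i=0}^4z^iF_i^5)=F_0$ and $D=z\,d/dz=\frac12(1-y^2)\,d/dy$. The operator $\psi$ commutes with the substitutions $z\mapsto z^a$, $5\nmid a$. It fixes $V$ pointwise, and $\psi D=0$. We claim that $V_0$ contains every odd $\psi$--fixed series of order at least $3$.

Indeed, the kernel of $\psi$ on $\F_5[[y]]$ is the completed group ring $\F_5[[\Z_5^\times]]$, with $z^a$ corresponding to $a$. Its odd part is a product of two local rings, whose residue maps are the values of $Dh$ and $D^3h$ at $z=1$. Its radical therefore consists of its elements of order at least $5$. Now $y=2u_2-u_1\in V$, and $h=y-y^5$ lies in this odd part, with residues $1/2$ and $-1/4$. So $h$ is a unit there, and the radical is the closed span of the $h(z^a)-h(z^b)$ with $a\equiv b$ mod $5$. The map $v\mapsto v-v^5$ is a linear bijection of $y\F_5[[y]]$ that preserves orders, commutes with the substitutions, and takes $\psi$--fixed series onto those killed by $\psi$. This proves the claim for orders at least $5$. Since $u_1-u_6=y^5\phi(1,6)$ has order $3$, the claim follows.

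Applying the inverse of this bijection to $Dy^{n+1}$ shows that $V_0$ has an element of each odd order $n\ge3$ with $5\nmid n+1$.

Finally, $\Xi(F)=(\psi-1)(y^5F)$ maps $y^{-2}\F_5[[y^2]]$ continuously to the odd power series. Its kernel lies in $u_1^5V_0\subset\mathcal V$, by the claim. We have
$$
\Xi(1)=y-y^5,\qquad \Xi(\phi(1,1))=y^5-y^3,\qquad \Xi(v^5v')=(yv-(yv)^5)v',
$$
where the second formula uses $\phi(1,1)=-2Du_1$. Taking $v=y$ or $v=u_1-u_6$ in \eqref{VV}, we see that the compact subspace $\Xi(\mathcal V)$ has elements of every positive odd order. So it contains all odd power series, and $\mathcal V$ is the whole domain of $\Xi$.
\end{proof}

\begin{lem}\label{five}
Let $m=5^k$, and let $d>1$ divide $m$. There is a list mod $m$ of sign $+1$ with sum $-2\Ind_d^m\phi(1,-1)$.
\end{lem}

\begin{proof}
Let $\mathcal L$ be the set of sums of lists of dead pairs mod $m$ of sign $+1$. Two copies of all dead pairs form a null system, by Lemma \ref{mean}. Taking complements in multiples of this system shows that $\mathcal L$ is a group. Put $I=\Ind_d^m1-m/d$. By \eqref{ring}, $2\Ind_d^m\phi(1,-1)+4I\in\mathcal L$. It suffices to show that $4I\in\mathcal L$.

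By Lemma \ref{span} and \eqref{ids}, some multiple $qI$ with $5\nmid q$ is a constant plus an integer combination of functions $\phi(a,b)$ of dead pairs. Averaging over $C_5-\{1\}$ shows that the constant is $0$. Hence $2qI\in\mathcal L$.

For a divisor $e>1$ of $m$, join the lists $R_c(e,m)$, where $c$ runs over the units mod $e$ up to sign. Their number $2e/5$ is even, so the total sum $F_e$ lies in $\mathcal L$. If $z\ne1$ has order $f\mid e$, the formula $\sum_{i=1}^{f-1}\csc^2(\pi i/f)=(f^2-1)/3$ gives $\sum_c\phi(c,c)=-4ef/25$. Thus $F_e+4m/5$ equals $4mf/25$ at such $z$, and $0$ elsewhere. For $e\ge25$ it follows that $F_e-F_{e/5}$ is $4me/25$ times the indicator function of the elements of order $e$. Hence $4\cdot5^lI\in\mathcal L$ for some $l$, and so $4I\in\mathcal L$.
\end{proof}

\subsection{Equations with few terms}
The next proof lifts a relation mod $d$ to the integers by bounding determinants, a familiar method in additive number theory; compare \cite{BLR}.

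\begin{lem}\label{rigid}
Let $s=q+2r\ge1$, and let $d$ be a power of a prime $p>(2s+4)^{s+1}$. Suppose that
\begin{equation}\label{few}
\sum_{i=1}^q\phi(a_i,b_i)=2r+\sum_{i=0}^r\nu_i\,\phi(c_i,c_i)
\end{equation}
at a generator $z$ of $C_d$, where $\nu_i\in\Q$, all weights are nonzero mod $d$, and $p\nmid c_0$. Then $r=0$, $\nu_0\ne0$, all weights are prime to $p$, and \eqref{few} holds on all of $C_d-\{1\}$.
\end{lem}

\begin{proof}
Regard $z^{a_i},z^{b_i},z^{c_i}$ as $l=2q+r+1$ variables and clear denominators. The resulting polynomial has degree at most $1$ in $2q$ of the variables and at most $2$ in the others. So it has at most $4^q3^{r+1}<p$ monomials. In a rational linear relation among the $d$th roots of unity, the coefficients are constant on cosets of $C_p$. Therefore the coefficients of the monomials with any one value at $z$ add up to zero.

Let $\Lambda\subset\Z^l$ be generated by the differences of the exponent vectors of monomials with equal values. Then \eqref{few} is an identity of rational functions for every integer weight vector in $\Lambda^\perp$ without zero entries. The generators of $\Lambda$ have squared length at most $2s+4$. By Hadamard's inequality, all minors of their matrix are less than $p$ in absolute value. Hence $\Z^l/\Lambda$ has no $p$--torsion, and the given weights mod $d$ lift to a vector in $\Lambda^\perp$.

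Take any vector in $\Lambda^\perp$ without zero entries, and let $z\to0$. Then $\phi(a,b)$ tends to $0$ if $ab>0$, and to $-2$ if $ab<0$. Thus $r=0$ and all $a_ib_i>0$. The Taylor series of $\phi(a_i,b_i)$ now has nonnegative coefficients, and it involves $z^{|a_i|}$ and $z^{|b_i|}$. So $\nu_0>0$, and $c_0$ divides all the $a_i$ and $b_i$.

The ratios $a_i/c_0$ and $b_i/c_0$ are thus integers on a dense subset of $\Lambda^\perp\otimes\mathbf R$. They are therefore constant, and $\Lambda^\perp$ has rank one. By Cramer's rule, the entries of a generator are less than $p$ in absolute value, and they are nonzero. Since $p\nmid c_0$, all the given weights are prime to $p$. We may therefore evaluate the identity at any $z\in C_d-\{1\}$.
\end{proof}

\subsection{Linking matrices}\label{matrices}
We begin by reducing the signature formula at $z=1$, as in \cite{HLM}.

\begin{lem}\label{bord}
Condition {\rm(G)} implies that $\sum_{x\in\widehat S}(a_xb_x)^{-1}\equiv0$ mod $m$.
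\end{lem}

\begin{proof}
Free orbits contribute $0$. Consider an orbit with isotropy group $C_d\ne1$ and weights $(a,b)$. If $aa'\equiv1$ mod $d$ and $a'>0$, then $(z-1)/(z^a-1)=1+z^a+\dots+z^{(a'-1)a}$ on $C_d-\{1\}$. So $(z-1)^2u_au_b$ agrees there with an integer polynomial $P$ satisfying $P(1)\equiv4/(ab)$ mod $d$. After multiplying (G) by $(z-1)^2$, the orbit contributes $P(z)(1+z^d+\dots+z^{m-d})$. The virtual character $\sigma(z,X)$ is also an integer polynomial. The two sides agree modulo $1+z+\dots+z^{m-1}$, and we set $z=1$.
\end{proof}

By Lemma \ref{bord}, if (G) holds then the family $\kappa$ of \eqref{theta} has the form
\begin{equation}\label{kappa}
\kappa=\prod_i\eta^m(c_i,c_i'),\qquad
\prod_i\frac{c_i'}{c_i}\equiv1+a_0b_0\sum_{x\in S}\frac1{a_xb_x}\pmod m .
\end{equation}
In the rest of this section $\kappa$ may be any family of this form, and $\theta$ is defined from it by \eqref{theta}.

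For a prime $p\mid m$ put $E_p=E\otimes\Z_p$, where $\Z_p$ denotes the $p$--adic integers. A symmetric matrix $M$ in $E$ or $E_p$ is \emph{admissible} if
\begin{equation}\label{adm}
M_{xy}\equiv\frac{a_0b_0}{a_xa_y}+\delta_{xy}\frac{b_x}{a_x}\pmod{\gcd(d_x,d_y)}\qquad(x,y\in S).
\end{equation}

\begin{lem}\label{local}
Let $p\mid m$.
\begin{enumerate}
\item For $B\in E_p^\times$, $\det B$ satisfies the compatibility congruences at $p$.
\item If $S$ has a free orbit, every compatible family is congruent, modulo the primes above $p$, to $\det B$ for some $B\in E_p^\times$.
\item If $J,M\in E_p^\times$ are symmetric and $\det J=\det M$, then $M=B^tJB$ for some $B\in E_p^\times$ with $\det B=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $G=C_{p^k}\times G'$ with $p\nmid|G'|$. The module $\Z_p[S]$ is a sum of modules $V_{\omega,h}=\Z_p[\omega][C_{p^k}/C_{p^{k-h}}]$. Here $\omega$ is a $p$--adic character of $G'$ up to conjugacy, and $0\le h\le k$. These modules are pairwise non-isomorphic and have local endomorphism rings. So $E_p/\mathrm{rad}$ is a product of matrix algebras, one over the residue field of $\Z_p[\omega]$ for each $V_{\omega,h}$ that occurs.

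Let $\delta_{\omega,h}(B)$ be the determinant of $B$ in that factor, or $1$ if $V_{\omega,h}$ does not occur. Let $\rho$ be a character of order $p^i$. Tensoring along $\omega\rho$ leaves one dimension for each summand $V_{\omega,h}$ with $h\ge i$. A map $V_{\omega,h}\to V_{\omega,h'}$ with $i\le h<h'$ becomes divisible by $p$, since its image consists of multiples of a norm element. The matrix of $B$ is therefore block triangular modulo the maximal ideal, and
\begin{equation}\label{blocks}
\det\nolimits_{\omega\rho}B\equiv\prod_{h\ge i}\delta_{\omega,h}(B).
\end{equation}
This proves (1). For (2), solve \eqref{blocks} for the $\delta_{\omega,h}$. The factor with $h=k$ occurs because of the free orbit. Compatibility says that the value required of any absent factor is $1$.

For (3), formula \eqref{blocks} shows that $J$ and $M$ have equal determinants in each simple factor. If $\omega=1$, transposition is an orthogonal involution of the factor, since it fixes the rank one idempotents given by projection to orbits. If $\omega\ne1$, it is a unitary involution or it exchanges two factors. Over a finite field of odd characteristic, nonsingular symmetric or hermitian matrices of equal size and determinant are congruent by a matrix of determinant $1$. The same is immediate for exchanged factors. A matrix of determinant $1$ is a product of elementary matrices, and these lift to unipotent elements of $E_p$.

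We may thus assume that $C=J^{-1}M\in1+\mathrm{rad}$. Define $B=C^{1/2}$ by the binomial series. Since $C^tJ=JC$, we have $B^tJB=JB^2=M$. Finally, $(\det B)^2=1$ and $\det B\equiv1$, so $\det B=1$.
\end{proof}

\begin{lem}\label{integral}
For each $p\mid m$ there are admissible matrices in $E_p^\times$. Each such matrix $M$ satisfies $\theta\det M\in\Z_p[G]^\times$. In particular, $\theta$ is compatible.
\end{lem}

\begin{proof}
Let $v$ be the invariant column vector $(1/a_x)$, and let $D=\mathrm{diag}(b_x/a_x)$. The matrix $D+a_0b_0vv^t$ is admissible. It is invertible because $1+a_0b_0v^tD^{-1}v$ is a unit, by \eqref{kappa}.

Let $\mathcal I\subset E_p$ be the two-sided ideal of sums $\sum_{g\in G}gBg^{-1}$, where $B$ is any matrix over $\Z_p$. It consists of the invariant matrices whose $(x,y)$ entry is divisible by $\gcd(d_x,d_y)$. Write $M=M'+a_0b_0vv^t$, so that $M'\equiv D$ mod $\mathcal I$. With $x,y$ running over orbit representatives, we then have
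$$
M'x=(b_x/a_x)x+N_{d_x}\sum_y\beta_{xy}\,y,\qquad\beta_{xy}\in\Z_p[G].
$$
By \eqref{gamma} there is $\gamma_x\in\Z_p[G]$ with value $\eta^{d_x}(a_x,b_x)_j$ if $d_x\nmid j$, and value $b_x/a_x$ if $d_x\mid j$. Apply $\chi_j$ to the matrix $(\delta_{xy}\gamma_x+N_{d_x}\beta_{xy})$ over $\Z_p[G]$. Each row with $d_x\nmid j$ retains only its diagonal entry. The complementary principal submatrix represents $M'$ at $\chi_j$. Hence
\begin{equation}\label{Mprime}
\det M'\prod_{x\in S/G}\eta^{d_x}(a_x,b_x)\in\Z_p[G].
\end{equation}

For $j\ne0$ we have $\det_jM'=\det_jM$, a unit. Comparing the values of \eqref{Mprime} at $0$ and $m/p$ shows that $\det_0M'$ is a unit too. So $M'$ is invertible. Since $M'^{-1}\equiv D^{-1}$ mod $\mathcal I$ and $v^t\mathcal Iv\subset m\Z_p$,
$$
\frac{\det_0M}{\det_0M'}=1+a_0b_0\,v^tM'^{-1}v\equiv1+a_0b_0\sum_{x\in S}\frac1{a_xb_x}\pmod m .
$$
By \eqref{gamma} and \eqref{kappa}, $\kappa\det M/\det M'$ lies in $\Z_p[G]$. Multiplying by \eqref{Mprime} gives $\theta\det M\in\Z_p[G]$, and it is a unit because all its character values are. The last assertion follows from Lemma \ref{local}(1).
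\end{proof}

The following result takes the place of the computer search in \cite{E05}.

\begin{thm}\label{lift}
Suppose that $S$ has a free orbit, and let $J\in E^\times$ be symmetric. Condition {\rm(T)} holds if and only if there is $A\in E^\times$ such that $M=A^tJA$ is admissible and $|\theta_j\det_jM|=1$ for all $j$.
\end{thm}

\begin{proof}
Suppose that $A$ exists. The numbers $\theta_j\det_jM$ are real, hence equal to $\pm1$. By Lemma \ref{integral} they agree whenever $j-j'$ has prime power order, so they all agree. Thus (T) holds with $w=\det A^{-1}$, which is compatible by Lemma \ref{local}(1).

Conversely, suppose that $\theta\det J=\epsilon w\bar w$, and put $u=w^{-1}$. By Kronecker's theorem, $u/\bar u$ is a family of $2m$th roots of unity. Replace $u$ by $u(\bar u/u)^{(m+1)/2}$. This preserves $u\bar u$ and compatibility, and it achieves $u^4=(u\bar u)^2$.

Fix $p\mid m$. Choose an invertible admissible matrix $M^0$ over $\Z_p$ on the complement of a free orbit. On that orbit, use multiplication by $\epsilon(\theta\det M^0)^{-1}$, which is a self-conjugate unit of $\Z_p[G]$ by Lemma \ref{integral}. The direct sum $M_p$ is admissible, and
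$$
\det M_p=\epsilon\theta^{-1}=u\bar u\det J .
$$
So $u^4$ lies in the compact group $U=\det E_p^\times$. By Lemma \ref{local}(2), $u$ is the product of an element of $U$ and an element of the pro--$p$ group of principal units. As $p$ is odd, $u\in U$. Choose $B\in E_p^\times$ with $\det B=u$, and apply Lemma \ref{local}(3) to $B^tJB$ and $M_p$. We obtain $B_p\in E_p^\times$ with
$$
B_p^tJB_p=M_p,\qquad\det B_p=u .
$$

It remains to approximate the $B_p$ simultaneously. The ring $E[1/m]$ is a product of matrix rings over the rings $\Z[\zeta^j,1/m]$. Choose a unit $A_0$ of it with determinant $u$. For each $p\mid m$, the matrix $A_0^{-1}B_p$ has determinant $1$, so it is a product of elementary matrices over the completions at $p$. Since $\Z[\zeta^j,1/m]$ is dense in $\prod_{p\mid m}\Q_p\otimes\Q(\zeta^j)$, we can approximate all these elementary matrices at once. This gives $A\in E[1/m]^\times$ with $\det A=u$ and $A\in B_p+mE_p$ for every $p\mid m$. Then $A\in E^\times$. The matrix $M=A^tJA$ is admissible, and $\theta\det M=\epsilon$.
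\end{proof}

\section{A non-existence result}

\begin{proof}[Proof of Theorem \ref{nonex}]
Let $H\subset K$ be nontrivial subgroups of $G$. A component of $X^H$ is a point or a sphere. If it is $K$--invariant, it has the same Euler characteristic as its $K$--fixed set. The $K$--invariant components are therefore those meeting $X^K$, and their total Euler characteristic is $|\widehat S^K|$. It follows that the components with stabilizer exactly $K$ have total Euler characteristic equal to the number of points of $\widehat S$ with isotropy group $K$.

Take $H$ to be the isotropy group of the shortest orbits, of length $l$. Then $X^H$ is the union of a set $Z$, which is a sphere or a pair of $G$--fixed points, and $l$ translates of a set of $q$ points and $r$ spheres, where $q+2r=s$.

If $Z$ is a pair of points, then $Z=X^G$ and $\sigma(\zeta,X)=0$. So their weights cancel, by Section \ref{formulas}, and we put $\nu_0=0$, $c_0=1$. If $Z$ is a sphere, put $\nu_0=(Z\cdot Z)/l$ and let $c_0$ be its normal weight, a unit by effectiveness. In both cases the $G$--Signature Formula for a generator of $H$, divided by $l$, is \eqref{few}. By Lemma \ref{rigid}, $\nu_0\ne0$. So $Z$ is a sphere and the action is not pseudofree.

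Now let $H'\ne1$ be the isotropy group of the next shortest orbits. The components of $X^{H'}$ with stabilizer larger than $H'$ are those meeting $X^H$. By Lemma \ref{rigid}, $r=0$ and all weights are units, so these components are just $Z$ and the same $ls$ isolated points. Since \eqref{few} holds on all of $H-\{1\}$, they contribute exactly $ls$ to the signature formula for a generator of $H'$. The remaining components then give an equation \eqref{few} with $s'$ in place of $s$ and with $\nu_0=0$. Lemma \ref{rigid} forces $p\le(2s'+4)^{s'+1}$.
\end{proof}

\section{Pseudofree actions}

Here we prove Theorem \ref{main}, using the handle construction of \cite{EE} and \cite[Section 9]{E05}. A \emph{handlebody for the data} is a smooth $G$--manifold $W$ obtained from $D^4(a_0,b_0)$ by attaching $2$--handles indexed by the $G$--set $S$. We require that $C_{d_x}$ act on the handle $D^2\times D^2$ with index $x$ with weights $(a_x,b_x)$. Then $G$ acts freely on $\partial W$. The attaching circles $K_x=\partial D^2\times0$ form a framed link in $S^3(a_0,b_0)$, whose linking matrix is the intersection matrix on $H_2(W)=\Z[S]$.

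\begin{lem}\label{links}
The linking matrices of the handlebodies for the data are exactly the admissible matrices in $E$.
\end{lem}

\begin{proof}
Two disjoint $C_d$--invariant knots in $S^3(a_0,b_0)$, rotated with weights $a$ and $c$, have linking number $a_0b_0/(ac)$ mod $d$; see \cite{EE} or \cite[Lemma 9.2]{E05}. This gives \eqref{adm} for $x\ne y$. If $ea_x\equiv b_x$ mod $d_x$, the curve $\{(u,u^e):|u|=1\}$ is an invariant parallel of $K_x$ with weight $a_x$. The attaching map reverses boundary orientations, so this curve links $K_x$ exactly $M_{xx}-e$ times. This gives \eqref{adm} for $x=y$.

Conversely, choose disjoint knots in $L_0=S^3(a_0,b_0)/G$, one for each orbit, representing $\exp(2\pi ia_x^{-1}/d_x)\in G=\pi_1(L_0)$, with the inverse taken mod $d_x$. Their preimage is a link indexed by $S$ with the required rotations. Since $C_{d_x}$ acts freely on $K_x$, we can attach the handles equivariantly with any normal weights.

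Take an arc from $K_x$ to $K_y$, $x\ne y$, and change a crossing along its image in $L_0$. No element of $G$ interchanges $x$ and $y$. So this changes $M_{xy}$ by $\pm\gcd(d_x,d_y)$, with either sign available, and changes only those other entries forced by symmetry and invariance. Twisting a handle by $(u,v)\mapsto(u,u^{\pm d_x}v)$ changes $M_{xx}$ by $d_x$ in either direction. These moves reach every admissible matrix.
\end{proof}

\begin{lem}\label{torsion}
Let $W$ be a handlebody for the data with unimodular linking matrix $M$. Put $Q=\partial W/G$ and $L=S^3(a_\infty,-b_\infty)/G$. Then, for $j\ne0$,
$$
\tau_j(Q)=|\theta_j\det\nolimits_jM|\ \tau_j(L).
$$
\end{lem}

\begin{proof}
Let $Y$ be the exterior of the quotient link in $L_0$. Both $L_0$ and $Q$ are obtained from $Y$ by adding a solid torus for each orbit. Each solid torus adds a meridian disk $e^2$ and a cell $e^3$, with relative boundary $\partial e^3=(g-1)e^2$, where $g$ is the class of the core. The number $|\chi_j(g)-1|$ is $2|\sin(2\pi ja_x^*/d_x)|$ in $L_0$ and $2|\sin(2\pi jb_x^*/d_x)|$ in $Q$.

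We compare the two pairs $(L_0,Y)$ and $(Q,Y)$ by the multiplicativity of torsion \cite[Section 3]{Mil}. An orbit with $d_x\nmid j$ gives acyclic relative complexes. It contributes $|\eta^{d_x}(a_x,b_x)_j|$ to $\tau_j(Q)/\tau_j(L_0)$.

The cells of the other orbits are bases for the relative homology. As $L_0$ and $Q$ are acyclic at $\chi_j$, their boundaries are bases of $H_2(Y;\chi_j)$ and $H_1(Y;\chi_j)$. In degree $2$ both bases consist of the boundary tori. In degree $1$ they consist of the meridians and of the framed longitudes of the link, which are related by $M$. This contributes $|\det_jM|$. Finally, $\tau_j(L_0)=|\kappa_j|\tau_j(L)$.
\end{proof}

By a \emph{stabilization} of $(S,J)$ we mean the orthogonal sum with a form on $\Z[G]^r$ extended from a unimodular form on $\Z^r$. It adds free orbits to $S$ and multiplies $\det J$ by a constant sign. So it affects neither (G) nor (T).

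\begin{proof}[Proof of Theorem \ref{main}: sufficiency]
Stabilize by one hyperbolic plane. Theorem \ref{lift} and Lemma \ref{links} give a handlebody $W$ whose intersection form is equivariantly isometric to the stabilized form, with $|\theta_j\det_jM|=1$ for all $j$. Its boundary $\Sigma$ is a homology sphere.

If $J$ is odd, the characteristic sublink is invariant and nonempty. Tying a small trefoil in a component of its quotient ties $m$ trefoils in the sublink. This changes its Arf invariant, and hence the Rochlin invariant of $\Sigma$, without changing $M$. So we may arrange that the Rochlin invariant equals the Kirby--Siebenmann invariant of $X$. If $J$ is even, this holds automatically.

We check the hypotheses of Theorem \ref{cap}(b) for $Q=\Sigma/G$ and $L=S^3(a_\infty,-b_\infty)/G$. The torsions agree by Lemma \ref{torsion}, and the Atiyah--Singer invariants agree by (G). Identify $H_3(G)$ with $\Z/m$ by the generator $[S^3(1,1)/G]$. There is an equivariant map $S^3(1,1)\to S^3(a,b)$ of degree $ab$, so $S^3(a,b)/C_d$ represents $(m/d)(ab)^{-1}$. Removing disks around the singular points of $W$ and using Lemma \ref{bord}, we get
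$$
[Q]=\sum_{x\in S\cup\{0\}}(a_xb_x)^{-1}=-(a_\infty b_\infty)^{-1}=[L].
$$
We can therefore close up $W$ with a contractible manifold. This gives a pseudofree action, with the given data, on a closed, simply connected manifold $X^+$ with the same Kirby--Siebenmann invariant as $X$.

It remains to remove the hyperbolic plane. Let $Y$ be the quotient of the nonsingular part of $X^+$. Then $\pi_1(Y)=G$ and $\pi_2(Y)=H_2(X^+)$. Represent a hyperbolic basis by immersed spheres in $Y$. Their equivariant self-intersections vanish and $G$ has no involution. So, after adding local kinks, they are framed and have Wall self-intersection number zero.

Finite groups are good, so the sphere embedding theorem \cite{FQ}, \cite[Chapter 20]{DET} replaces the first sphere by a framed, locally flat embedded one with a geometric dual. Surgery on it preserves $\pi_1(Y)$. Upstairs, it removes the hyperbolic summand and preserves the singular points and the Kirby--Siebenmann invariant. By Freedman's classification \cite[Section 10.1]{FQ}, the resulting manifold is homeomorphic to $X$ by a map inducing the given isometry.
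\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: necessity]
Condition (G) is the $G$--Signature Formula. For (T), remove small open invariant disks around the singular points and let $Y$ be the quotient, so that $\pi_1(Y)=G$. A connected sum of $Y$ with a closed, simply connected manifold stabilizes $(S,J)$. After a sum with the $E_8$ manifold if necessary, and with copies of $S^2\times S^2$, the manifold $Y$ is smoothable relative to its boundary \cite[Section 8.6]{FQ}. So we may assume that the action is smooth.

Choose an invariant Morse function with a minimum at $0$ and a maximum at $\infty$. At each other singular point let it be $-|u|^2+|v|^2$ plus a constant, in the coordinates with weights $(a_x,b_x)$. The action on regular levels is free, so the usual handle moves can be made in the quotient. Order the handles by index. Cancel the free $0$--handles against $1$--handles, and the free $4$--handles against $3$--handles.

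Since $\pi_1(L_0)\to\pi_1(Y)$ is onto, we can join the feet of each remaining $1$--handle by an arc in $L_0$ so that the resulting circle is null-homotopic in $Y$. The handle then forms a boundary connected summand $S^1\times D^3$ with this circle as core. Surgery on the core replaces the summand by $S^2\times D^2$, that is, by a $2$--handle. It changes $Y$ by a sum with an $S^2$--bundle over $S^2$. Treat the $3$--handles dually.

After these stabilizations, $X$ is the union of $D^4(a_\infty,b_\infty)$ and a handlebody $W$ with only $2$--handles. The $G$--set of handles has the same nonfree orbits and the same cardinality as the stabilized $S$, so the two are isomorphic. We may assume that there is a free orbit. Thus $W$ is a handlebody for the data, with linking matrix $M=A^tJA$ for some $A\in E^\times$. By Lemma \ref{links}, $M$ is admissible. Since $\partial W/G=L$, Lemma \ref{torsion} gives $|\theta_j\det_jM|=1$ for $j\ne0$. This is also true for $j=0$, by unimodularity. Theorem \ref{lift} now gives (T).
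\end{proof}

\begin{proof}[Proof of Corollary \ref{pp}]
Assume (G), and write $K_d=\Q(\cos(2\pi/d))$. For $d>1$ the degree $[K_m:K_d]$ is odd, so an element of $K_d$ is a square in $K_d$ if it is one in $K_m$.

Every unit of $\Z[\zeta]$ is a root of unity times a real unit. So (T) implies that every $\theta_j$ is a square in $K_m$. Conversely, suppose that every $\theta_j$ is a square. There is just one prime above $p$, and $\theta$ is compatible by Lemma \ref{integral}. We can therefore choose the signs of the square roots at $j=1,p,\dots,p^k$ in turn so that they define a compatible family. Thus (T) holds if and only if all $\theta_j$ are squares.

For $j\ne0$ put $\Theta_d(j)=\epsilon_d\prod\eta^d(a_x,b_x)_j$, with the product as in the statement. Then $\Theta_d=\Theta_d(1)$, and $\theta_j$ equals $\prod_d\Theta_d(j)$ up to squares. If $j$ has order $e\ge p^2$ mod $d$, the norm from $K_e$ to $K_{e/p}$ takes $\Theta_d(j)$ to $\Theta_d(pj)$. So if $\Theta_d$ is a square, then so is every $\Theta_d(j)$. This proves one direction.

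Now suppose that all $\theta_j$ are squares, and put $P(j)=\prod_{d<m}\Theta_d(j)$. For $j=p^i$ with $i\le k-2$, the norm of $\Theta_m(j)P(j)$ from $K_{m/j}$ to $K_{m/(pj)}$ is $\Theta_m(pj)P(j)^p$. Both this and $\Theta_m(pj)P(pj)$ are squares, so $P(j)P(pj)$ is a square. As $P(m/p)=1$, all $P(j)$ are squares, and so is $\Theta_m$. Repeat the argument with $P$ in place of $\theta$ and $m/p$ in place of $m$.
\end{proof}

\section{Exotic actions}

We now supply data for the criterion, with $X=\#_n\CP$ and $J$ the identity matrix.

\begin{proof}[Proof of Theorem \ref{reps}]
(1) Suppose that an element of order $3$ fixes $f$ elements of $S$. Each of its $f+2$ fixed points contributes $\pm1/3$ to the signature formula. So $f\le(f+2)/3$, and $f\le1$. This proves necessity. For sufficiency, blow up free orbits of a linear action on $S^4$, or of the linear action on $\CP$ with weights $(1,2),(-1,1),(-2,-1)$.

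For the existence statements in (2) and (3) we use Corollary \ref{pp} and \eqref{G}. We need a list mod $m$ of length $s_0+2$ and sign $-1$. For $0<i<k$ we need a list mod $p^{k-i}$ of length $s_i$ and sign $+1$. Writing $\Phi_d$ for the sum of the list mod $d$, we require
$$
\sum_d\Ind_d^m\Phi_d=-2 .
$$
Blowing up $(1,1),(1,-1)$ gives systems of excess $-1$ of every length at least $2$. It therefore suffices to have null systems of the required lengths for all $d<m$. With Lemma \ref{systems}, this proves the second assertion of (3). With copies of $(1,4),(2,3)$, it proves the converse in (2) for $k\le2$.

For the first assertion of (3), let $s_\ell$ be the first nonzero multiplicity. We may assume that $\ell<k$. Put $d=p^{k-\ell}$, and for $\ell<i<k$ put $e=p^{k-i}$. If $s_i\ge9\log_2e$, use a null system mod $e$. Otherwise give all $s_i$ orbits the weights $(1,1)$, and for each of them put a copy of $R_1(e,d)$ into the list mod $d$. By \eqref{ring}, such an orbit and its copy of $R_1(e,d)$ have the same effect as a system mod $d$ of excess $-d/e$.

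The number of pairs used so far in the list mod $d$ is bounded in terms of $m$. If $s_\ell$ is large enough, Lemma \ref{systems} lets us complete that list to the required length, with total excess $-1$ if $\ell=0$ and $0$ if $\ell>0$. In the latter case, use $(1,1),(1,-1)$ mod $m$.

Now let $p=5$, and suppose that $s_1,\dots,s_{k-1}$ are even. For each $d$, two copies of all dead pairs mod $d$ form a null system of even length. Use copies of it for all but a bounded, even number of the orbits with isotropy group $C_d$, $1<d<m$. Give the remaining ones the weights $(1,-1)$. For every two of these, put the list of Lemma \ref{five} into the list mod $m$. If $s_0$ is large enough, we can complete the latter with a system of excess $-1$.

Finally, suppose that $p=5$ and $S$ is realizable. The mean of $\phi(a,b)$ over $C_5-\{1\}$ is $0$ if $b\equiv-a$ and $-2$ if $b\equiv a$ mod $5$, by Lemma \ref{mean} and \eqref{ids}. Otherwise it is $-1$, because $z\mapsto z^2$ then changes the sign of $u_au_b$. By \eqref{G} these means add up to $-2$ over all singular points. A singular orbit that is not fixed has at least five points, so its pair is dead. For $d=5^{k-i}$ with $0<i<k$, it follows that $\Theta_d(d/5)=(-1)^{s_i}$. By the proof of Corollary \ref{pp} this is the square of a real number. So $s_i$ is even.
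\end{proof}

\begin{proof}[Proof of Corollary \ref{square}]
Only the assertions about $\lambda_p$ remain. Suppose that $t=0$, $s\ge1$, and $S$ is realizable. The weights of the two $G$--fixed points cancel, by Section \ref{formulas}. So the pairs of the other $s$ singular orbits have sum $0$. By Lemma \ref{mean} one of them is live. Blowing it up preserves the conditions of Corollary \ref{pp}, so $s+1$ is also realizable. Thus $\lambda_p$ exists. Theorem \ref{reps} gives the upper bound; the proof of Lemma \ref{systems} supplies a null system of length at most $9\log_2p$. Theorem \ref{nonex} gives $p\le(2\lambda_p+4)^{\lambda_p+1}$, which implies the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orders}]
Actions of prime order are semifree, and powers of $3$ are excluded by Theorem \ref{reps}(1). Any other $m$ has a prime divisor $p$ with $5\le p<m$. Choose a null system mod $p$ of length $s\ge1$, and use it as the data on $S=s(m/p)$. Give $0$ and $\infty$ the weights $(1,1)$ and $(1,-1)$. Then \eqref{G} holds, $\kappa=1$, and $\theta=w^2$ for a product $w$ of families $\eta^p$.

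Here $n_j=s$ if $p\mid j$, and $n_j=0$ otherwise. On the first set of indices $w_j=1$. On the second, the $w_j$ are values of a single element of $\Z[G]$, by \eqref{gamma}. So $w$ is compatible, and Theorem \ref{main} applies. The two examples after the statement come from $(1,4),(2,3)$ and from \eqref{seven}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wild}]
Put $a_x=b_x=1$ for all $x\in S$, and $a_0=1$. We choose units $b_0$ and $c$ with $1+nb_0\equiv c^2$ mod $m$, one prime $p\mid m$ at a time. If $p\mid n$, take $b_0=1$ and, by Hensel's lemma, $c\equiv1$ mod $p$. If $p\nmid n$, then $p\ge5$, and we take $c=2$ and $b_0=3/n$.

Let $w=\eta^m(1,c)$. Then $\kappa=w^2$ satisfies \eqref{kappa}, and $\theta=w^2$. By \eqref{gamma}, $w$ satisfies all the compatibility congruences between nonzero indices. If $j\ne0$ has $p$--power order and $n_j=n_0$, then $p$ divides every orbit length. Hence $p\mid n$, and $w_j\equiv c\equiv1=w_0$. So $w$ is compatible.

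Now follow the proof of sufficiency in Theorem \ref{main}. After stabilizing by a hyperbolic plane, Theorem \ref{lift} and Lemma \ref{links} provide the handlebody. Adjust the Rochlin invariant as before, and close up by Theorem \ref{cap}(a) in place of (b). The final surgery takes place in the nonsingular part and is unchanged. The resulting action on $\#_n\CP$ is locally linear except possibly at the fixed point in the contractible piece.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bar} D Baraglia, \emph{Weights of finite cyclic actions on definite $4$--manifolds}, arXiv:2609.14328.
\bibitem{DET} S Behrens, B Kalm\'ar, M\,H Kim, M Powell, A Ray (editors), \emph{The disc embedding theorem}, Oxford University Press (2021).
\bibitem{BLR} Y\,F Bilu, V\,F Lev, I\,Z Ruzsa, \emph{Rectification principles in additive number theory}, Discrete Comput. Geom. 19 (1998) 343--353.
\bibitem{Col} R\,F Coleman, \emph{Local units modulo circular units}, Proc. Amer. Math. Soc. 89 (1983) 1--7.
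\bibitem{E87} A\,L Edmonds, \emph{Construction of group actions on four-manifolds}, Trans. Amer. Math. Soc. 299 (1987) 155--170.
\bibitem{E89} A\,L Edmonds, \emph{Aspects of group actions on four-manifolds}, Topology Appl. 31 (1989) 109--124.
\bibitem{E05} A\,L Edmonds, \emph{Periodic maps of composite order on positive definite $4$--manifolds}, Geom. Topol. 9 (2005) 315--339.
\bibitem{EE} A\,L Edmonds, J\,H Ewing, \emph{Realizing forms and fixed point data in dimension four}, Amer. J. Math. 114 (1992) 1103--1126.
\bibitem{FQ} M\,H Freedman, F Quinn, \emph{Topology of $4$--manifolds}, Princeton University Press (1990).
\bibitem{HL} I Hambleton, R Lee, \emph{Smooth group actions on definite $4$--manifolds and moduli spaces}, Duke Math. J. 78 (1995) 715--732.
\bibitem{HLM} I Hambleton, R Lee, I Madsen, \emph{Rigidity of certain finite group actions on the complex projective plane}, Comment. Math. Helv. 64 (1989) 618--638.
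\bibitem{HT} I Hambleton, M Tanase, \emph{Permutations, isotropy and smooth cyclic group actions on definite $4$--manifolds}, Geom. Topol. 8 (2004) 475--509.
\bibitem{KL} S Kwasik, T Lawson, \emph{Nonsmoothable $Z_p$ actions on contractible $4$--manifolds}, J. Reine Angew. Math. 437 (1993) 29--54.
\bibitem{KV} S Kwasik, P Vogel, \emph{Asymmetric four-dimensional manifolds}, Duke Math. J. 53 (1986) 759--764.
\bibitem{Mil} J Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. 72 (1966) 358--426.
\bibitem{Pes} E Pesikoff, \emph{Homological Nielsen realization for the manifolds $\#_n\mathbb{CP}^2$}, arXiv:2605.27537.
\bibitem{Wall} C\,T\,C Wall, \emph{Surgery on compact manifolds}, second edition, American Mathematical Society (1999).
\end{thebibliography}
\end{document}
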